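\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,comma]{natbib}

\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\Uscr}{\mathcal{U}}
\newcommand{\Wscr}{\mathcal{W}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\bf Gao Trees from Two Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gottschalk and Vygen proved that every feasible solution $x^*$ of the standard LP for the $s$-$t$-path TSP
is an ordered convex combination of spanning trees in which each narrow cut $C$ is crossed exactly once
by each of the first trees, up to total weight $2-x^*(C)$.
The simplest proof we know of, due to Schalekamp, Seb\H{o}, Traub and van Zuylen,
uses matroid partition and an analysis of the tight sets of $x^*$.
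We give a shorter proof that needs neither.
It treats the two sides of a narrow cut separately, and consists of one counting inequality
and one induction based on swapping a pair of edges.

\medskip\noindent
{\bf keywords:} $s$-$t$-path TSP, narrow cut, Gao tree, edge exchange
\end{abstract}

\section{Introduction}

An instance of the $s$-$t$-path TSP consists of a finite metric space $(V,c)$ and two distinct points $s,t\in V$.
The task is to find a shortest Hamiltonian path with ends $s$ and $t$.
Following \citet{Chr76}, many algorithms for this problem start with a spanning tree and then repair the parities of its degrees.
The repair is cheap if the tree has just one edge in each cut on which the LP solution is small.
This paper is about the theorem of \citet{GotV15} that provides many such trees.

\subsection{Previous Work}

With a minimum spanning tree one gets the approximation ratio $\frac53$ \citep{Hoo91}.
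\citet{AnKS15} did better by trying all trees in a convex combination that represents an optimum LP solution,
and \citet{Seb13} showed that this gives $\frac85$.
\citet{Vyg16} found that it pays to modify the convex combination by exchanging edges between its trees.
\citet{GotV15} developed this idea into their structure theorem (Theorem~\ref{thm:main} below) and derived the ratio $1.566$ from it.
\citet{Zen19} has since reached $\frac32$ by other means, but without bounding the integrality ratio of the LP.
The bounds on the integrality ratio by \citet{SebZ16} and \citet{TraV19} both rely on the structure theorem.

The original proof of this theorem repairs the trees cut by cut, using six lemmas and three kinds of exchange.
\citet{SchSTZ18} gave a simpler proof, which is the work closest to ours.
They pass to a class of vectors, called chain-points, that is preserved when suitable trees are subtracted.
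They then view these trees as the bases of a matroid and apply a fractional form of the matroid partition theorem.
To verify its rank condition, they study how the tight vertex sets of a chain-point meet the level sets between the cuts.

\subsection{Notation and Preliminaries}

Let $(V,E)$ be the complete graph on $V$, and $n:=|V|$. Edges are two-element subsets of $V$.
For $X\subseteq V$ put $E[X]:=\{e\in E: e\subseteq X\}$ and $\delta(X):=\{e\in E:|e\cap X|=1\}$.
We call $X$ and $V\setminus X$ the \emph{sides} of the cut $\delta(X)$.
The incidence vector of $F\subseteq E$ is $\chi^F$, and $x(F):=\sum_{e\in F}x_e$.

A \emph{tree} will always be the edge set of a spanning tree of $(V,E)$, and $\Sscr$ is the set of all trees.
For $S\in\Sscr$ and $\emptyset\ne X\subseteq V$ we have $|S\cap E[X]|\le |X|-1$.
If equality holds, we say that $X$ is \emph{connected in $S$}.
The one result that we quote in the proof of the structure theorem is the description of the spanning tree polytope by \citet{Edm71}:
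a vector $x\in\mathbb{R}^E_{\ge0}$ is a convex combination of incidence vectors of trees if and only if
$x(E[X])\le|X|-1$ for all $\emptyset\ne X\subseteq V$, with equality for $X=V$.

\subsection{The LP and its Narrow Cuts}

The standard relaxation minimizes $\sum_{e\in E}c(e)x_e$ over all $x\in\mathbb{R}^E_{\ge0}$ with
\begin{equation}\label{eq:lp}
\begin{aligned}
x(\delta(X))&\ge 2 &&\quad(\emptyset\ne X\subsetneq V,\ |X\cap\{s,t\}|\ne1),\\
x(\delta(X))&\ge 1 &&\quad(X\subsetneq V,\ |X\cap\{s,t\}|=1),\\
x(\delta(\{v\}))&=2-|\{v\}\cap\{s,t\}| &&\quad(v\in V).
\end{aligned}
\end{equation}
Throughout, $x^*$ is an arbitrary feasible solution.
Summing the degree equations over a nonempty set $X\subseteq V$ yields
\begin{equation}\label{eq:slack}
|X|-1-x^*(E[X])\ =\ \tfrac12\bigl(x^*(\delta(X))+|X\cap\{s,t\}|-2\bigr).
\end{equation}
The right-hand side is nonnegative by \eqref{eq:lp}, and zero for $X=V$.
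Hence $x^*$ is a convex combination of trees.

A cut $C=\delta(X)$ with $\emptyset\ne X\subsetneq V$ is \emph{narrow} if $x^*(C)<2$.
Let $\Cscr$ be the set of narrow cuts.
By \eqref{eq:lp}, each of them has an \emph{$s$-side}, which contains $s$ but not $t$, and a complementary \emph{$t$-side}.
We recall the following fact together with its proof.

\begin{lemma}[\citet{AnKS15}]\label{lem:chain}
The $s$-sides of the narrow cuts form a chain under inclusion. So do the $t$-sides.
\end{lemma}

\begin{proof}
If two $s$-sides $U$ and $U'$ were incomparable, then $U\setminus U'$ and $U'\setminus U$ would be nonempty and disjoint from $\{s,t\}$.
This would give $4\le x^*(\delta(U\setminus U'))+x^*(\delta(U'\setminus U))\le x^*(\delta(U))+x^*(\delta(U'))<4$.
\end{proof}

\subsection{Gao Trees}

\citet{Gao13} found a tree in the support of $x^*$ that meets every narrow cut exactly once.
Such trees are now called \emph{Gao trees}.
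The structure theorem extends this from a single tree to a whole convex combination.

\begin{theorem}[{\citet[Theorem~3]{GotV15}}]\label{thm:main}
Every feasible solution $x^*$ of \eqref{eq:lp} can be written as $x^*=\sum_{j=1}^r p_j\chi^{S_j}$,
with $S_1,\ldots,S_r\in\Sscr$ and positive $p_1,\ldots,p_r$ of sum $1$, so that the following holds.
For each $C\in\Cscr$ there is an index $k\in\{1,\ldots,r\}$ such that $p_1+\cdots+p_k\ge 2-x^*(C)$
and $|S_1\cap C|=\cdots=|S_k\cap C|=1$.
\end{theorem}

\subsection{Our Contribution}

We give a new proof of Theorem~\ref{thm:main}.
A tree meets a cut exactly once if both sides of the cut are connected in it, and we deal with the sides one at a time.
By \eqref{eq:slack}, a side of a narrow cut is connected in \emph{more than half} of the trees, by weight,
in any convex combination for $x^*$. So any two sides are connected in a common tree.
Because the sides form only two chains, edge swaps turn this pairwise property into a single tree in which all sides are connected.
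We subtract that tree and repeat. The counting always refers to $x^*$ itself, so no structure of the remainder has to be maintained.
Level sets, tight sets, rank functions, matroid partition and Gao's theorem are not used.

Several ingredients are borrowed.
Swapping edges between the trees comes from \citet{Vyg16} and \citet{GotV15}, and the latter also use \eqref{eq:slack} to find trees in which a given set is connected.
Repeated subtraction of Gao trees is the outer loop of \citet{SchSTZ18}.
Our Lemma~\ref{lem:next} corresponds to their Claim~3, and it is the proof of this step that we replace.
Lemma~\ref{lem:twochains} is a relative of the classical fact that two chains of subspaces have a common adapted basis (see \citet{Bir67}).
For two chains in semimodular lattices see \citet{HayH22}, and for Helly theorems on adapted bases of matroids see \citet{JafK26}.

Section~\ref{sec:proof} contains the whole proof.
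Section~\ref{sec:compute} is a supplement, which shows that the same construction uses few trees and runs in polynomial time.
This makes the rounded variant of the theorem, which \citet{GotV15} used in their algorithm, unnecessary.
We do not revisit that variant or their analysis of the approximation ratio.

\section{Proof of the Structure Theorem}\label{sec:proof}

We begin with the only exchange operation that we need. It is the graphic case of the symmetric exchange property of \citet{Bru69}.

\begin{lemma}\label{lem:swap}
Let $R,S\in\Sscr$ and $e\in R\setminus S$. Then there is an edge $f\in S\setminus R$ such that $S+e-f$ and $R-e+f$ are trees.
Moreover, for every nonempty $X\subseteq V$:
\begin{enumerate}
\item[\rm(i)] if $X$ is connected in $S$ and $e\subseteq X$, then $f\subseteq X$;
\item[\rm(ii)] if $X$ is connected in $R$ and $f\subseteq X$, then $e\subseteq X$.
\end{enumerate}
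\end{lemma}

\begin{proof}
On the path in $S$ between the ends of $e$, take an edge $f$ that joins the two components of $(V,R-e)$.
Then $f\notin R$, and both new sets are trees.
If (i) or (ii) failed, one of them would have $|X|$ edges inside $X$.
\end{proof}

Passing from trees $R$ and $S$ to trees $R-e+f$ and $S+e-f$, where $e\in R\setminus S$ and $f\in S\setminus R$, is called a \emph{swap}.
A family $\Tscr\subseteq\Sscr$ is \emph{swap-closed} if every swap between two of its members produces two of its members.
A \emph{witness} for a pair $(U,W)$ of vertex sets is a tree in which both $U$ and $W$ are connected.
Our main lemma is the following.

\begin{lemma}\label{lem:twochains}
Let $\Uscr$ and $\Wscr$ be chains of nonempty subsets of $V$, each having $V$ as a member.
Let $\Tscr$ be a swap-closed family that contains a witness for every pair in $\Uscr\times\Wscr$.
Then $\Tscr$ contains a tree in which all members of $\Uscr\cup\Wscr$ are connected.
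\end{lemma}

\begin{proof}
We use induction on $|\Tscr|$. The case $|\Tscr|=1$ is trivial, so let $|\Tscr|\ge2$.
Call an edge \emph{undecided} if it belongs to some but not all trees of $\Tscr$.
Let $U^*$ be the smallest set in $\Uscr$ that contains an undecided edge.
Let $W^*$ be the smallest set in $\Wscr$ for which $U^*\cap W^*$ contains an undecided edge, and let $e\subseteq U^*\cap W^*$ be such an edge.
The family $\Tscr':=\{R\in\Tscr:e\in R\}$ is nonempty, swap-closed and smaller than $\Tscr$.
So it suffices to find a witness in $\Tscr'$ for each $(U,W)\in\Uscr\times\Wscr$.

Let $S\in\Tscr$ be a witness for $(U,W)$. We may assume $e\notin S$.
Choose $R\in\Tscr'$ as specified below, and let $f$ be given by Lemma~\ref{lem:swap}.
Then $f$ is undecided and $S+e-f\in\Tscr'$. This tree is again a witness for $(U,W)$, provided that
\[
\text{(a)}\quad f\subseteq U\ \Rightarrow\ e\subseteq U
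\qquad\text{and}\qquad
\text{(b)}\quad f\subseteq W\ \Rightarrow\ e\subseteq W,
\]
because then neither $U$ nor $W$ has fewer edges than in $S$.
Condition (a) always holds, since $f\subseteq U$ implies $U^*\subseteq U$. It remains to ensure (b).

\smallskip\noindent
{\bf Case 1:} $U=U^*$. Take any $R\in\Tscr'$. By Lemma~\ref{lem:swap}(i) we have $f\subseteq U^*$.
Hence $f\subseteq W$ implies $W^*\subseteq W$, and (b) follows.

\smallskip\noindent
{\bf Case 2:} $U\ne U^*$. By Case~1, $\Tscr'$ contains a witness for $(U^*,W)$. Take it as $R$.
Then (b) is Lemma~\ref{lem:swap}(ii).
\end{proof}

Let $K$ be the cone of all vectors $y=\sum_{S\in\Sscr}q_S\chi^S$ with $q\ge0$.
For $y\in K$, let $\Tscr(y)$ be the family of trees that have a positive coefficient in at least one such representation of $y$.

\begin{lemma}\label{lem:next}
Let $x^*=\sum_{i=1}^{m}p_i\chi^{S_i}+y$, where $m\ge0$, $S_i\in\Sscr$, $p_i>0$ and $0\ne y\in K$. Put $\lambda:=p_1+\cdots+p_m$.
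Then some $S\in\Tscr(y)$ has $|S\cap C|=1$ for all $C\in\Cscr$ with $x^*(C)<2-\lambda$.
\end{lemma}

\begin{proof}
The family $\Tscr(y)$ is swap-closed.
Indeed, any two of its trees have positive coefficients in a common representation of $y$ (average two representations).
A swap preserves the sum of their incidence vectors, so we can move some weight from them to the two new trees.

Let $\Uscr$ consist of $V$ and the $s$-sides of the narrow cuts $C$ with $x^*(C)<2-\lambda$.
Let $\Wscr$ consist of $V$ and their $t$-sides. Both are chains by Lemma~\ref{lem:chain}.
Fix a representation $y=\sum_{S}q_S\chi^S$.
As $x^*(E)=n-1=|S|$ for all trees $S$, we have $\sum_Sq_S=1-\lambda$, and this is positive.
Thus the $p_i$ and the $q_S$ together form a convex combination for $x^*$.

Let $X$ be a side of one of these cuts $C$.
The number $|X|-1-|S\cap E[X]|$ is nonnegative for every tree $S$, and at least $1$ if $X$ is not connected in $S$.
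Averaging it over the convex combination and using \eqref{eq:slack}, we get
\[
\sum_{S:\,X\text{ not connected in }S}\!\!\!q_S\ \le\ |X|-1-x^*(E[X])\ =\ \frac{x^*(C)-1}{2}\ <\ \frac{1-\lambda}{2}.
\]
So every set in $\Uscr\cup\Wscr$ is connected in trees that carry more than half of the total $q$-weight.
Therefore each pair in $\Uscr\times\Wscr$ has a witness $S$ with $q_S>0$.
Lemma~\ref{lem:twochains} now yields a tree in $\Tscr(y)$ in which all these sets are connected.
If both sides of $C$ are connected in a tree, they contain $n-2$ of its edges, and exactly one edge is left for $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $y_1:=x^*\in K$.
As long as $y_j\ne0$, apply Lemma~\ref{lem:next} to $x^*=\sum_{i<j}p_i\chi^{S_i}+y_j$ and call the resulting tree $S_j$.
Let $p_j$ be the largest number for which $y_{j+1}:=y_j-p_j\chi^{S_j}$ lies in $K$.
It exists because $K$ is a closed subset of $\mathbb{R}^E_{\ge0}$, and it is positive because $S_j\in\Tscr(y_j)$.
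By the maximality of $p_j$, the tree $S_j$ is never chosen again.
So the process ends with $y_{r+1}=0$ for some $r$.
Then $x^*=\sum_{j=1}^rp_j\chi^{S_j}$, and counting edges gives $\sum_{j=1}^rp_j=1$.

For $C\in\Cscr$ we have $0<2-x^*(C)\le1$. Let $k$ be the first index with $p_1+\cdots+p_k\ge2-x^*(C)$.
Every $j\le k$ satisfies $x^*(C)<2-\sum_{i<j}p_i$, and hence $|S_j\cap C|=1$ by the choice of $S_j$.
\end{proof}

\section{Computing the Trees}\label{sec:compute}

Polynomial-time algorithms for Theorem~\ref{thm:main} are known.
Pashkovich observed that the ellipsoid method gives one (see \citet{SebZ16}),
and \citet{SchSTZ18} gave strongly polynomial ones, with a number of trees that is linear in the size of the support of $x^*$.
We check that our proof is efficient too.

We use that the following can be done in polynomial time:
listing the narrow cuts \citep{AnKS15};
separating over the spanning tree polytope, and writing a rational point of it as a convex combination of trees \citep[Chapter~51]{Sch03};
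and solving an LP whose constraints have polynomial encoding length and can be separated in polynomial time \citep{GroLS88}.

\begin{proposition}
The construction above gives $r\le|\{e\in E:x^*_e>0\}|$. For rational $x^*$ it can be carried out in polynomial time.
\end{proposition}

\begin{proof}
Suppose $\chi^{S_j}=\sum_{i>j}\alpha_i\chi^{S_i}$ for some $j$ and real numbers $\alpha_i$.
Then $y_{j+1}-\epsilon\chi^{S_j}=\sum_{i>j}(p_i-\epsilon\alpha_i)\chi^{S_i}\in K$ for small $\epsilon>0$, contrary to the choice of $p_j$.
So the vectors $\chi^{S_j}$ are linearly independent. They vanish outside the support of $x^*$, which proves the bound on $r$.

To find $S_j$, compute a representation of $y_j$ and store one witness from it for each of the $O(n^2)$ pairs in $\Uscr\times\Wscr$.
Then work in rounds. At the start of a round, call an edge undecided if it belongs to some but not all \emph{stored} trees.
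Choose $U^*$, $W^*$ and $e$ as in the proof of Lemma~\ref{lem:twochains}.
Replace each stored witness $S$ with $e\notin S$ by $S+e-f$, first for the pairs of Case~1 and then for those of Case~2,
always taking $R$ from the current store.
Every such $R$ still contains the edges that were common to all stored trees at the start of the round.
So $f\in S\setminus R$ is undecided, and the proof applies unchanged.
The stored trees remain witnesses in $\Tscr(y_j)$, and each round adds $e$ to their common edges.
After at most $n-1$ rounds they all coincide, and this tree is $S_j$.

Finally, let $\lambda:=\sum_{i<j}p_i$. By the description of the spanning tree polytope,
$p_j$ is the largest number $p$ such that $p\le y_j(\{e\})$ for all $e\in S_j$ and
\[
p\,\bigl(|X|-1-|S_j\cap E[X]|\bigr)\ \le\ (1-\lambda)(|X|-1)-y_j(E[X])\qquad(\emptyset\ne X\subseteq V).
\]
Separation for this LP reduces to separation over the spanning tree polytope.
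The coefficients of $p$ are integers between $0$ and $n$.
Hence a common denominator of $x^*,p_1,\ldots,p_j$ grows by a factor of at most $n$ per step, and all numbers have polynomial size.
\end{proof}

\section{Conclusion}

The LP served only to place $x^*$ in the spanning tree polytope, to supply two chains, and to evaluate \eqref{eq:slack}.
The same proof therefore applies to any point $x$ of that polytope and any two chains of nonempty vertex sets.
It gives an ordered convex combination in which every set $X$ of either chain is connected in all trees of an initial segment
of weight at least $1-2\bigl(|X|-1-x(E[X])\bigr)$.

This does not extend to three chains.
Put $x_e=\frac23$ on each edge of a triangle, and let each chain consist of one pair of vertices.
The bound would be $\frac13$ for all three pairs, but no tree contains all three edges.

\end{document}
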